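\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Point Recovery from Few Projections\\ and Explicit Separating Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A projection of a multiset $X\subset\R^d$ is the unordered list of the values that a linear form takes on $X$. Let $m(n,d)$ be the least number of fixed linear forms whose projections determine every multiset of $n$ points. For general $d$ this number was known to lie between $\Omega(d\log n)$ and $O(dn)$. In this paper we turn an ambiguous configuration into a Markov chain with a logarithmic Sobolev inequality, and obtain the following over every field of characteristic zero.
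\begin{enumerate}
\item Any $O((d+\log\log n)\log n)$ forms with algebraically independent coefficients suffice. Hence $m(n,d)=\Theta(d\log n)$ whenever $d\ge\max\{2,\log\log n\}$.
\item A sufficient family of $O(d\log^4n)$ integer forms can be computed deterministically in $\poly(n,d)$ time.
\item There are $O(nd\log^4n)$ explicit power sums that separate all multisets of $n$ points in dimension $d$. The standard explicit construction has $\Theta(n^2d)$ of them.
\end{enumerate}
For $d=o(\log\log n)$ our upper bound on $m(n,d)$ misses the lower bound by a factor $O((\log\log n)/d)$.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic zero and let $A\in K^{m\times d}$ be a matrix with rows $a_1,\ldots,a_m$. The $s$-th \emph{projection} of a multiset $X=\{x_1,\ldots,x_n\}$ in $K^d$ is the multiset $\{\ip{a_s}{x_1},\ldots,\ip{a_s}{x_n}\}$, where $\ip{\cdot}{\cdot}$ is the standard bilinear form. The projections are unlabeled, so we are not told which values come from the same point. We call $A$ \emph{$n$-determining} if distinct multisets of size $n$ always differ in some projection. We write $m(n,d)$ for the least number of rows of such a matrix over $K$.

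The study of this number goes back to R\'enyi and Heppes \cite{Ren52,Hep56}. In the plane, any $n+1$ distinct directions suffice. Matou\v{s}ek, P\v{r}\'iv\v{e}tiv\'y \& \v{S}kovro\v{n} \cite{MPS08} showed that generic directions are far better, and that $m(n,2)=O(\log n\log\log n)$ over $\R$. Higher dimensions came to the fore in machine learning, where one sorts the projections of a point cloud to get a permutation-invariant encoding. This encoding is injective exactly when $A$ is $n$-determining. Balan, Haghani \& Singh \cite{BHS22} proved that $n!(d-1)+1$ rows suffice, and Dym \& Gortler \cite{DG25} that $2nd+1$ generic rows do. The best bounds that we know of for general $d$ are those of Dym, Wellershoff, Tsoukanis, Freeman \& Balan \cite{DWTFB25}:
\[
\Omega(d\log n)\le m(n,d)\le n(d-1)+1 .
\]
So, is the true dependence on $n$ linear or logarithmic? We show that the lower bound gives the right order as soon as $d\ge\log\log n$.

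A related question comes from invariant theory. A set of symmetric polynomials in $x_1,\ldots,x_n\in K^d$ is \emph{separating} if its values determine the multiset. By a dimension count there is a separating set of size $2nd+1$ (cf.\ \cite{DG25}), but that argument needs generic coefficients and does not supply small integers that work. Taking the first $n$ power sums of $n(d-1)+1$ projections is explicit, at the cost of $\Theta(n^2d)$ invariants. For fixed $d$ one can do better with monomial power sums \cite{LR21}. We are not aware of an earlier explicit set whose size is nearly linear in both $n$ and $d$.

\subsection{Our main results}

In this subsection $n\ge4$ and $d\ge2$. Throughout, $\log$ is to base $2$. Our first result concerns generic matrices.

\begin{theorem}\label{thm:main1}
There is an absolute constant $C$ such that for $m\ge C(d+\log\log n)\log n$ there is a nonzero integer polynomial $G$ in $md$ variables with the following property. Every $A\in K^{m\times d}$ with $G(A)\neq0$ is $n$-determining. Moreover,
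\[
(d-1)\log n<m(n,d)=O\bigl((d+\log\log n)\log n\bigr).
\]
\end{theorem}

In particular, the conclusion holds for almost every real matrix, and for every matrix whose entries are algebraically independent over $\Q$. The same matrix works for all multisets, including those in special position. Our second result replaces the generic entries by integers.

\begin{theorem}\label{thm:main2}
There is a deterministic algorithm that, in $\poly(n,d)$ bit operations, outputs integers $t_1,\ldots,t_m$ with $m=O(d\log^4n)$ such that the matrix with rows $(1,t_s,\ldots,t_s^{d-1})$ is $n$-determining over every field of characteristic zero.
\end{theorem}

\paragraph{Invariants and regular maps}
A map $K^d\to K^N$ is \emph{$n$-regular} if it sends any $n$ distinct points to linearly independent vectors. Polynomial $n$-regular maps with $N=O(nd)$ arise by generic projection \cite{BJJM19}. We make both generic constructions explicit, at a polylogarithmic loss.

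\begin{theorem}\label{thm:main3}
Let $a_1,\ldots,a_m$ be the rows constructed in Theorem \ref{thm:main2}. Then the $O(nd\log^4n)$ power sums
\[
\sum_{i=1}^n\ip{a_s}{x_i}^e\qquad(1\le s\le m,\ 1\le e\le n)
\]
are separating. Also, the map $x\mapsto\bigl(\ip{a_s}{x}^e\bigr)_{1\le s\le m,\,0\le e<n}$ is $n$-regular.
\end{theorem}

\subsection{Organization and our approach}

The classical tools that we need are collected in Sect.~\ref{sec:prelim}. Our starting point is that of \cite{MPS08}. Two multisets with equal projections give a dense edge-colored graph, and their points solve a linear system attached to it. One then looks for a subgraph on which this system has only constant solutions (Sect.~\ref{sec:tangles}).

The main new step is to select a probability measure on the vertices, and not only a subgraph. We maximize a measure of density, penalized by entropy. The maximizer satisfies a logarithmic Sobolev inequality, so its Laplacian has few small eigenvalues (Sect.~\ref{sec:expanding}).

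In Sect.~\ref{sec:generic} we substitute Gaussian rows and prove Theorem \ref{thm:main1}. We compare operator-valued moments with scalar ones, in the manner of Haagerup \& Thorbj{\o}rnsen, Buchholz and Pisier \cite{HT99,Buc01,Pis14}. A single moment would give $d+\log n$ in place of $d+\log\log n$. We therefore add the eigenvectors one at a time, and use a different moment for each.

Theorems \ref{thm:main2} and \ref{thm:main3} are proved in Sect.~\ref{sec:explicit}. The derandomized squaring of Rozenman \& Vadhan \cite{RV05} gives a short list of ways to group the colors. By Chinese remaindering, one integer Vandermonde matrix realizes all these groupings, each modulo its own prime. The complete proofs of the three technical lemmas are in the appendix.

\section{Preliminaries: Gross, Wick \& Margulis}\label{sec:prelim}

We write $[m]:=\{1,\ldots,m\}$. Inner product spaces are real and finite-dimensional, $\norm{\cdot}$ is the operator norm, and $\preceq$ is the semidefinite order. The symbol $\avg$ denotes a uniform average.

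\subsection{Gross's theorem (hypercontractivity)}

\begin{theorem}[Hypercontractivity]\label{thm:gross}
Let $P$ be a Markov operator on a finite set $W$ that is reversible for a positive probability measure $\pi$. Let $L$ be a positive multiple of $I-P$, and let $c>0$. Suppose that
\begin{equation}\label{eq:lsi}
\ip{f}{Lf}_\pi\ge c\sum_{u\in W}\pi_uf(u)^2\ln f(u)^2\qquad\text{whenever }\ip{f}{f}_\pi=1 .
\end{equation}
Then $L\succeq2cI$ on the functions of mean zero. Moreover, for $t\ge0$, the operator $e^{-tL}$ is a contraction from $L^2(\pi)$ to $L^r(\pi)$, where $r=1+e^{4ct}$.
\end{theorem}
\begin{proof}
See \cite{Gro75}, and \cite[Lemma 3.1 and Theorem 3.5]{DS96} for finite chains.
\end{proof}

\subsection{Wick's formula (Gaussian moments)}

Let $g_1,g_2,\ldots$ be independent standard Gaussian vectors in $\R^d$, and put $Z_s:=g_sg_s^T-I$. Let $\mathcal{P}_q$ be the set of partitions of $[q]$ without singleton blocks. For $\tau\in\mathcal{P}_q$ let $|\tau|$ be the number of blocks. We write $s\sim\tau$ if the sequence $s=(s_1,\ldots,s_q)$ is constant on each block. Different blocks may carry the same value.

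\begin{lemma}[Wick]\label{lem:wick}
There are numbers $c_\tau\ge0$, depending only on $\tau$ and $d$, such that
\[
\E\tr(Z_{s_1}\cdots Z_{s_q})=\sum_{\tau\in\mathcal{P}_q:\ s\sim\tau}c_\tau\qquad\text{for all }s .
\]
\end{lemma}
\begin{proof}
Expand the trace in coordinates. By Wick's formula the expectation is a sum over the pairings of the $2q$ Gaussian factors. Subtracting $I$ removes the pairings that join the two factors at the same position. A remaining pairing defines a graph on the positions $[q]$, whose components form some $\tau\in\mathcal{P}_q$. It contributes a power of $d$ if $s\sim\tau$, and zero otherwise.
\end{proof}

\begin{lemma}[Scalar moments]\label{lem:scalar}
There is an absolute constant $C_0$ such that for even $q\ge2$ and every integer $N\ge C_0(d+q)$ we have
\[
\sum_{\tau\in\mathcal{P}_q}c_\tau N^{|\tau|-q}\le d\,8^{-q}.
\]
\end{lemma}
\begin{proof}
Put $\bar Z:=N^{-1}\sum_{s\le N}Z_s$. By Lemma \ref{lem:wick} the sum equals $\E\tr\bar Z^q\le d\,\E\norm{\bar Z}^q$. By \cite[Theorem II.13]{DS01}, all singular values of the matrix with rows $g_1,\ldots,g_N$ lie within $\sqrt d+\xi$ of $\sqrt N$, for a random variable $\xi\ge0$ with $\Pr[\xi>t]\le2e^{-t^2/2}$. Hence $\norm{\bar Z}\le2v+v^2$, where $v:=(\sqrt d+\xi)/\sqrt N$. The $L^{2q}$-norm of $v$ is $O(\sqrt{(d+q)/N})$. So the $L^q$-norm of $\norm{\bar Z}$ is at most $1/8$ if $C_0$ is large.
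\end{proof}

\subsection{Margulis's graphs (expanders)}

\begin{lemma}[Expanders]\label{lem:margulis}
Let $N$ be a perfect square and $0<\eta<1$. In $\poly(N,1/\eta)$ time one can construct a regular undirected multigraph on $N$ vertices whose walk matrix has norm at most $\eta$ on the vectors of sum zero. Its degree is a perfect square of size $(2/\eta)^{O(1)}$.
\end{lemma}
\begin{proof}
The $8$-regular Margulis--Gabber--Galil graph achieves $5\sqrt2/8<1$ for every square $N$ \cite[Sect.~8]{HLW06}. Take a suitable even power of it.
\end{proof}

\section{Isolating matrices: Reducing to graphs}\label{sec:isolating}

We will prove a property that is stronger than being determining.

\begin{defn}
A matrix $A\in K^{m\times d}$ is \emph{$k$-isolating} if for every nonempty $U\subset K^d$ with $|U|\le k$ there are $u\in U$ and $s\in[m]$ such that $\ip{a_s}{u}\ne\ip{a_s}{v}$ for all $v\in U\setminus\{u\}$.
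\end{defn}

\begin{lemma}[Isolation suffices]\label{lem:useful}
A $2n$-isolating matrix is $n$-determining.
\end{lemma}
\begin{proof}
Let $X\neq X'$ have size $n$, and let $U$ be the set of points whose multiplicities in $X$ and $X'$ differ. Take $u$ and $s$ as in the definition. Then $\ip{a_s}{u}$ has different multiplicities in the two $s$-th projections.
\end{proof}

\subsection{Tangles and specialization}\label{sec:tangles}

\begin{defn}
An \emph{$(m,k)$-tangle} is a set $U$ with $2\le|U|\le k$, together with matchings $M_1,\ldots,M_m$ on $U$ that have at least $|U|/3$ edges each. For $W\subseteq U$, let $M_s[W]$ be the set of edges of $M_s$ inside $W$. An $m\times d$ matrix $A$ over a field $F$ \emph{collapses} $W$ if every solution $x:W\to F^d$ of the linear system
\begin{equation}\label{eq:system}
\ip{a_s}{x(u)-x(v)}=0\qquad(s\in[m],\ uv\in M_s[W])
\end{equation}
is constant.
\end{defn}

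We refer to the indices $s\in[m]$ as \emph{colors}. Different matchings may share edges.

\begin{lemma}[Criterion]\label{lem:criterion}
Suppose that in every $(m,k)$-tangle the matrix $A$ collapses some $W$ with $|W|\ge2$. Then $A$ is $k$-isolating.
\end{lemma}
\begin{proof}
Let $U\subset K^d$ violate the definition. Then every nonempty fiber of every form $\ip{a_s}{\cdot}$ on $U$ has at least two points. A fiber with $j\ge2$ points contains $\lfloor j/2\rfloor\ge j/3$ disjoint pairs. These pairs make $U$ a tangle. For each $W\subseteq U$ with $|W|\ge2$, the inclusion $W\to K^d$ is a nonconstant solution of \eqref{eq:system}, a contradiction.
\end{proof}

\begin{lemma}[Specialization]\label{lem:special}
Fix a tangle and a set $W$ with $|W|\ge2$. Suppose that a matrix $A_0$ over some field collapses $W$. Then there is an integer polynomial $G_W$ with $G_W(A_0)\ne0$ such that every matrix $A$ with $G_W(A)\neq0$, over any field, collapses $W$.
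\end{lemma}
\begin{proof}
Fix $u_0\in W$ and set $x(u_0)=0$ in \eqref{eq:system}. Collapsing means that the resulting system has full column rank. Let $G_W$ be a maximal minor that is nonzero at $A_0$.
\end{proof}

\subsection{An expanding part of a tangle}\label{sec:expanding}

Let $\pi$ be a positive probability measure on a subset $W$ of a tangle. Let $P_s$ be the operator on $L^2(\pi)$ that replaces the two values on each edge of $M_s[W]$ by their $\pi$-weighted mean, and keeps all other values. It is both a Markov operator and an orthogonal projection. Put
\[
Q_s:=I-P_s,\qquad L:=\sum_{s=1}^mQ_s,\qquad \psi(a,b):=\frac{ab}{a+b},
\]
with $\psi(0,0):=0$. Then
\begin{equation}\label{eq:dirichlet}
\ip{f}{Lf}_\pi=\sum_{s}\sum_{uv\in M_s[W]}\psi(\pi_u,\pi_v)\bigl(f(u)-f(v)\bigr)^2 .
\end{equation}
All these operators preserve the space $H\subset L^2(\pi)$ of functions of mean zero.

\begin{lemma}[Tangles expand]\label{lem:expand}
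Put $c:=m/(12\ln k)$ and $\kappa:=\ln(12\ln k)$. Every $(m,k)$-tangle has a subset $W$ with $|W|\ge2$ and a positive probability measure $\pi$ on $W$ such that the eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $L$ on $H$ satisfy
\[
\lambda_j\ge2c\qquad\text{and}\qquad\ln j\le2+\frac{\kappa\lambda_j}{2c}\qquad\text{for all }j .
\]
\end{lemma}
\begin{proof}[Proof sketch]
We choose $\pi$ to maximize the sum of $\psi(\pi_u,\pi_v)$ over all edges, minus $c$ times the entropy of $\pi$. Stationarity bounds the nonzero weights from below, and global maximality gives \eqref{eq:lsi}. Theorem \ref{thm:gross} then bounds the trace of $e^{-tL}$. The full proof is in Appendix~\ref{app:expand}.
\end{proof}

\section{Generic projections (proving Theorem \ref{thm:main1})}\label{sec:generic}

\subsection{A Gaussian substitution}

By Lemma \ref{lem:special} it is enough to find one collapsing matrix for each tangle. The next lemma provides it.

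\begin{lemma}[Few small eigenvalues suffice]\label{lem:gauss}
There is an absolute constant $C_1$ with the following property. Let $Q_1,\ldots,Q_m$ be orthogonal projections on a space $H$. Suppose that the eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $L=\sum_sQ_s$ satisfy
\[
\lambda_j\ge C_1(d+\ln j)\qquad\text{for all }j .
\]
Then there are $a_1,\ldots,a_m\in\R^d$ such that $\sum_sa_sa_s^T\otimes Q_s$ is invertible on $\R^d\otimes H$.
\end{lemma}
\begin{proof}[Proof sketch]
For Gaussian $a_s$ the operator has mean $I\otimes L$. We bound its relative error on the span of the eigenvectors numbered $j,j+1,\ldots$, and let $j$ decrease. A moment of order $O(\log(2dj))$ bounds the increase of the error at step $j$, and these bounds are summable. The full proof is in Appendix~\ref{app:gauss}.
\end{proof}

\subsection{The upper and the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
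Put $k:=2n$. If $C$ is large enough, then $m\ge6C_1(d+2+\kappa)\ln k$, that is, $2c\ge C_1(d+2+\kappa)$. Take an $(m,k)$-tangle and apply Lemma \ref{lem:expand}. For every $j$,
\[
d+\ln j\le d+2+\frac{\kappa\lambda_j}{2c}\le\frac{(d+2+\kappa)\lambda_j}{2c}\le\frac{\lambda_j}{C_1}.
\]
Let $A_0$ be the real matrix with the rows given by Lemma \ref{lem:gauss}, and let $x$ solve \eqref{eq:system} for $A_0$. After subtracting its mean, $x$ lies in $\R^d\otimes H$. The equations say that $(a_s^T\otimes Q_s)x=0$ for all $s$. By invertibility $x=0$. Thus $A_0$ collapses $W$.

Up to isomorphism there are finitely many $(m,k)$-tangles. Let $G$ be the product of their polynomials $G_W$ from Lemma \ref{lem:special}. Then $G\ne0$. By Lemmas \ref{lem:criterion} and \ref{lem:useful}, every $A$ with $G(A)\ne0$ is $n$-determining. Such matrices exist over $K$, since it has characteristic zero.

The lower bound is the known switching construction (cf.\ \cite{DWTFB25}), which we recall. Let $r:=\lfloor\log n\rfloor+1$ and $m\le(d-1)r$. Split the rows into $r$ groups of size at most $d-1$, and pick $v_i\ne0$ annihilated by the $i$-th group. Rescale the $v_i$ so that their $2^r$ subset sums are distinct. The sums of even subsets and those of odd subsets form two disjoint sets of size $2^{r-1}\le n$. Adding or removing $v_i$ shows that they have the same projections for the $i$-th group. Pad both sets with common points.
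\end{proof}

\section{Explicit projections (proving Theorems \ref{thm:main2} \& \ref{thm:main3})}\label{sec:explicit}

\subsection{A list of connecting words}

A word $\sigma=(s_1,\ldots,s_b)\in[m]^b$ \emph{connects} a subset $W$ of a tangle if the graph $\bigcup_iM_{s_i}[W]$ on $W$ is connected. A list of words, with repetitions allowed, is \emph{balanced} if at each position all colors occur equally often.

\begin{lemma}[Connecting words]\label{lem:words}
Given $k\ge4$, one can compute an integer $b=O(\log^2k)$ with the following property. For every perfect square $m$ one can construct a balanced list $\cL$ of $N\le m\cdot k^{O(1)}$ words in $[m]^b$ such that every $(m,k)$-tangle has a subset $W$, with $|W|\ge2$, that is connected by at least $N/2$ words of $\cL$. Both computations take $\poly(m,k)$ time.
\end{lemma}
\begin{proof}[Proof sketch]
Take $W$ from Lemma \ref{lem:expand}. If a word does not connect $W$, then the product of its operators $P_s$ fixes a nonzero vector of $H$. We make these products small on average by repeatedly concatenating words along the edges of an expander. The full proof is in Appendix~\ref{app:words}.
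\end{proof}

\subsection{A Vandermonde matrix}

Let $k\ge4$, and let $b$ be as in Lemma \ref{lem:words}. The construction has four steps.
\begin{enumerate}
\item Let $m$ be the least perfect square with $m\ge2db^2$. Build the list $\cL$ of $N$ words and put $R:=b^2N/m$.
\item Partition $\cL$ into $R$ classes, some possibly empty, so that no two words of a class share a color. Number the words of each class by $1,2,\ldots$
\item Let $p_1,\ldots,p_R$ be the first $R$ primes larger than $m$.
\item For $s\in[m]$, let $t_s$ be the least nonnegative integer such that, for all $i\in[R]$,
\[
t_s\equiv\begin{cases}
j\pmod{p_i}, & \text{if $s$ occurs in word $j$ of class $i$},\\
0\pmod{p_i}, & \text{if $s$ does not occur in class $i$}.
\end{cases}
\]
\end{enumerate}
Since $\cL$ is balanced, $N/m$ is an integer and each color occurs in at most $bN/m$ words. So a word shares a color with fewer than $R$ other words, and step 2 can be done greedily. The numbers $t_s$ have $O(R\log(mR))$ bits, where $R=k^{O(1)}$. Hence the construction takes $\poly(k,d)$ time, and $m=O(d\log^4k)$.

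\begin{theorem}\label{thm:explicit}
The matrix $A$ with rows $a_s=(1,t_s,\ldots,t_s^{d-1})$ is $k$-isolating over every field of characteristic zero.
\end{theorem}
\begin{proof}
Take an $(m,k)$-tangle, and let $W$ be as in Lemma \ref{lem:words}. Some class $i$ contains at least $N/(2R)=m/(2b^2)\ge d$ words that connect $W$. Let $j_1,\ldots,j_d$ be the numbers of $d$ such words. A class has at most $m<p_i$ words, so these numbers are distinct modulo $p_i$.

Consider \eqref{eq:system} over $\F_{p_i}$. All rows whose color occurs in word $j_e$ reduce to the same vector $w_e:=(1,j_e,\ldots,j_e^{d-1})$. As this word connects $W$, the function $\ip{w_e}{x(\cdot)}$ is constant for every solution $x$. The vectors $w_1,\ldots,w_d$ form a basis, so $x$ is constant.

Thus $A\bmod p_i$ collapses $W$. By Lemma \ref{lem:special}, the integer $G_W(A)$ is not divisible by $p_i$. In particular it is nonzero, and $A$ collapses $W$ in characteristic zero. Now apply Lemma \ref{lem:criterion}.
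\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main2} and \ref{thm:main3}]
Theorem \ref{thm:main2} follows from Theorem \ref{thm:explicit} with $k=2n$ and Lemma \ref{lem:useful}. By Newton's identities, the first $n$ power sums of a projection determine it. So the power sums of Theorem \ref{thm:main3} are separating.

Suppose that the images of at most $n$ distinct points satisfy a nontrivial linear relation, and let $U$ be its support. Take $u\in U$ and $s$ from the definition of isolation. Some polynomial of degree less than $n$ in $\ip{a_s}{x}$ equals $1$ at $u$ and vanishes on $U\setminus\{u\}$. Applying the relation to it shows that the coefficient of $u$ is zero, a contradiction.
\end{proof}

\section{Conclusion}

We have determined the order of $m(n,d)$ for all $d\ge\max\{2,\log\log n\}$, and have come within a factor $O(\log^3n)$ of it by an explicit matrix. Both results rest on the measure of Lemma \ref{lem:expand}.

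Two gaps remain. For fixed $d$ we only get $O(\log n\log\log n)$, so in the plane we do not improve on \cite{MPS08}. Is $m(n,2)=O(\log n)$? Secondly, our explicit separating set is larger than the generic one by a factor $O(\log^4n)$. By the lower bound of Theorem \ref{thm:main1}, a set that consists of $n$ power sums for each of its linear forms has size $\Omega(nd\log n)$. An explicit separating set of size $O(nd)$ would therefore need a different shape.

\appendix

\section{Proofs for Sect.~\ref{sec:isolating}: Tangles expand}\label{app:expand}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
For a probability vector $\mu$ on $U$ define
\[
\Psi(\mu):=\sum_s\sum_{uv\in M_s}\psi(\mu_u,\mu_v),\qquad
\Phi(\mu):=\Psi(\mu)+c\sum_u\mu_u\ln\mu_u ,
\]
with $0\ln0:=0$. The function $\Phi$ is continuous and vanishes at the point masses. At the uniform measure it is at least $m/6-c\ln k=m/12$. Let $\pi$ maximize $\Phi$, and let $W$ be its support. Then $\Phi(\pi)>0$ and $|W|\ge2$. From now on we only consider measures supported in $W$, for which the edges not inside $W$ contribute nothing.

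\emph{The weights are not too small.} The point $\pi$ is an interior maximum on the simplex of $W$. So $\partial_u\Psi(\pi)+c\ln\pi_u$ does not depend on $u\in W$. Multiply by $\pi_u$ and sum. Since $\Psi$ is homogeneous of degree one, Euler's identity gives
\begin{equation}\label{eq:stationary}
\partial_u\Psi(\pi)+c\ln\pi_u=\Phi(\pi)\qquad(u\in W).
\end{equation}
We have $\partial_a\psi(a,b)=b^2/(a+b)^2\le1$, and $u$ lies in at most one edge of each color. Hence $\partial_u\Psi(\pi)\le m$, and
\begin{equation}\label{eq:pimin}
\pi_u\ge e^{-m/c}=k^{-12}\qquad(u\in W).
\end{equation}

\emph{The logarithmic Sobolev inequality.} Let $\ip{f}{f}_\pi=1$ and put $\mu_u:=\pi_uf(u)^2$. Average \eqref{eq:stationary} against $\mu$ and use $\Phi(\pi)\ge\Phi(\mu)$. This yields
\begin{equation}\label{eq:bregman}
\sum_u\mu_u\,\partial_u\Psi(\pi)-\Psi(\mu)\ge c\sum_u\mu_u\ln\frac{\mu_u}{\pi_u}=c\sum_u\pi_uf(u)^2\ln f(u)^2 .
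\end{equation}
The left side is a sum over edges. For an edge $uv$ write $a=\pi_u$, $b=\pi_v$, $x=f(u)$ and $y=f(v)$. Its contribution is zero if $x=y=0$. Otherwise it is
\[
\frac{ab^2x^2+a^2by^2}{(a+b)^2}-\frac{abx^2y^2}{ax^2+by^2}
=\frac{a^2b^2(x-y)^2(x+y)^2}{(a+b)^2(ax^2+by^2)}
\le\psi(a,b)(x-y)^2 ,
\]
because $(x+y)^2\le(ax^2+by^2)(1/a+1/b)$ by Cauchy--Schwarz. By \eqref{eq:dirichlet}, the left side of \eqref{eq:bregman} is at most $\ip{f}{Lf}_\pi$. So \eqref{eq:lsi} holds for $L=m(I-\avg_sP_s)$.

\emph{The eigenvalues.} Theorem \ref{thm:gross} gives $\lambda_j\ge2c$. Now put $t:=\kappa/(4c)$, so that $r=1+12\ln k$ in that theorem. By \eqref{eq:pimin},
\[
\max_u|(e^{-tL}f)(u)|\le k^{12/r}\,\norm{e^{-tL}f}_{L^r(\pi)}\le e\,\norm{f}_{L^2(\pi)} .
\]
Let $f_1,f_2,\ldots$ be an orthonormal eigenbasis of $H$. The last bound, applied to all $f\in H$, says that $\sum_ie^{-2t\lambda_i}f_i(u)^2\le e^2$ for each $u$. Averaging against $\pi$, we obtain
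\[
j\,e^{-2t\lambda_j}\le\sum_ie^{-2t\lambda_i}\le e^2 .
\]
Taking logarithms gives $\ln j\le2+\kappa\lambda_j/(2c)$.
\end{proof}

\section{Proofs for Sect.~\ref{sec:generic}: A Gaussian substitution}\label{app:gauss}

We need the following version of an inequality of Buchholz \cite{Buc01}.

\begin{lemma}[Sums along a partition]\label{lem:buchholz}
Let $B_1,\ldots,B_m$ be operators on $H$ with $0\preceq B_s\preceq N^{-1}I$ and $\sum_sB_s\preceq I$. Let $T_1,\ldots,T_{q-1}$ be operators of norm at most $1$, and let $\tau\in\mathcal{P}_q$. Then
\[
\Bigl\lVert\sum_{s\in[m]^q:\ s\sim\tau}B_{s_1}T_1B_{s_2}T_2\cdots T_{q-1}B_{s_q}\Bigr\rVert\le N^{|\tau|-q}.
\]
\end{lemma}
\begin{proof}
Give each block of $\tau$ an auxiliary tensor factor $\R^m$, with standard basis $(\delta_s)$, that is present between the first and the last position of the block. Replace $B_{s_i}$ by
\[
\sum_sB_s\otimes\delta_s^T,\qquad\sum_sB_s\otimes\delta_s\delta_s^T\qquad\text{or}\qquad\sum_sB_s\otimes\delta_s ,
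\]
according as $i$ is the first, an inner or the last position of its block. Let every operator act as the identity on the remaining auxiliary factors. The product of the resulting operators is the sum in question.

The first and the last type have norm $\norm{\sum_sB_s^2}^{1/2}\le N^{-1/2}$, and the inner type has norm at most $N^{-1}$. So a block of size $r$ contributes a factor of at most $N^{1-r}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Take $a_s=g_s$ Gaussian, and put
\[
B_s:=L^{-1/2}Q_sL^{-1/2},\qquad Y:=\sum_sZ_s\otimes B_s .
\]
Since $\sum_sB_s=I$, we have
\[
\sum_sg_sg_s^T\otimes Q_s=(I\otimes L^{1/2})(I+Y)(I\otimes L^{1/2}).
\]
It therefore suffices to show that $\E\norm{Y}<1$.

Let $f_1,\ldots,f_w$ be an orthonormal eigenbasis for $\lambda_1,\ldots,\lambda_w$. Let $\Pi_j$ be the orthogonal projection onto the span of $f_j,\ldots,f_w$, with $\Pi_{w+1}:=0$. Put $Y_j:=(I\otimes\Pi_j)Y(I\otimes\Pi_j)$.

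\emph{Adding one eigenvector.} Fix $j\le w$ and set
\[
q:=2\lceil\log(2dj)\rceil,\qquad N:=\lfloor\lambda_j\rfloor,\qquad D_j:=\tr Y_j^q-\tr Y_{j+1}^q .
\]
If $C_1$ is large enough, then $N\ge C_0(d+q)$. The operator $Y_{j+1}$ is a compression of $Y_j$, so its $i$-th largest singular value is at most that of $Y_j$, for every $i$. Since $q$ is even, it follows that
\begin{equation}\label{eq:increment}
0\le\norm{Y_j}^q-\norm{Y_{j+1}}^q\le D_j .
\end{equation}

Put $B_s':=\Pi_jB_s\Pi_j$. Then $\sum_sB_s'=\Pi_j\preceq I$. Also $0\preceq B_s'\preceq N^{-1}I$, because $\norm{L^{-1/2}\Pi_j}^2=1/\lambda_j$. By Lemma \ref{lem:wick},
\[
\E D_j=\sum_{\tau\in\mathcal{P}_q}c_\tau\sum_{s\sim\tau}
\Bigl(\tr\prod_{i=1}^q\Pi_jB'_{s_i}-\tr\prod_{i=1}^q\Pi_{j+1}B'_{s_i}\Bigr).
\]
Change $\Pi_j$ to $\Pi_{j+1}$ one position at a time. This writes the bracket as a sum of $q$ traces. Each has the rank-one operator $\Pi_j-\Pi_{j+1}=f_jf_j^T$ at one position, and orthogonal projections at the others. Rotate that position to the front. After summing over $s\sim\tau$, the trace becomes $\ip{f_j}{Sf_j}$, where $S$ is a sum as in Lemma \ref{lem:buchholz} for a cyclic shift of $\tau$. Its absolute value is thus at most $N^{|\tau|-q}$. Since $c_\tau\ge0$, Lemma \ref{lem:scalar} gives
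\begin{equation}\label{eq:EDj}
\E D_j\le q\sum_{\tau\in\mathcal{P}_q}c_\tau N^{|\tau|-q}\le q\,d\,8^{-q}.
\end{equation}

\emph{Summing the increments.} Put $z_j:=\max\{\norm{Y_j},1/2\}$, so that $z_j\ge z_{j+1}\ge1/2$. By \eqref{eq:increment},
\[
q\,2^{1-q}(z_j-z_{j+1})\le z_j^q-z_{j+1}^q\le D_j .
\]
Together with \eqref{eq:EDj} this yields $\E(z_j-z_{j+1})\le\frac d2\,4^{-q}\le\frac d2(2dj)^{-4}$. As $Y_1=Y$ and $z_{w+1}=1/2$, we conclude that
\[
\E\norm{Y}\le\frac12+\sum_{j\ge1}\frac{1}{32\,d^3j^4}<1 .\qedhere
\]
\end{proof}

\section{Proofs for Sect.~\ref{sec:explicit}: Connecting words}\label{app:words}

\begin{proof}[Proof of Lemma \ref{lem:words}]
Define
\[
\Lambda:=6\lceil\log k\rceil,\qquad y_j:=\Bigl(1+\frac1{2\Lambda}\Bigr)^{2^j},\qquad\eta_j:=\frac1{8\Lambda y_j^3}.
\]
Let $h$ be least with $y_h\ge2k$, and put $b:=2^h$. Then $y_h<4k^2$, and so $b=O(\log^2k)$.

\emph{The list.} Let $\cL_0$ consist of the $m$ words of length one. Given $\cL_j$, place on it the graph of Lemma \ref{lem:margulis} with parameter $\eta_j$. Let $\cL_{j+1}$ list the concatenations $\sigma\sigma'$ over all directed edges $(\sigma,\sigma')$. The sizes of the lists remain perfect squares, and the lists remain balanced because the graphs are regular. Put $\cL:=\cL_h$. Since $\prod_{j<h}y_j\le y_h$ and $h=O(\log\log k)$,
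\[
\frac Nm\le\prod_{j<h}\Bigl(\frac2{\eta_j}\Bigr)^{O(1)}\le\bigl((16\Lambda)^hy_h^3\bigr)^{O(1)}=k^{O(1)} .
\]

\emph{The operator estimate.} Fix a tangle, and take $W$ and $\pi$ from Lemma \ref{lem:expand}. Restrict all $P_s$ to $H$. There,
\[
\avg_sP_s=I-L/m\preceq\Bigl(1-\frac1{6\ln k}\Bigr)I\preceq\Bigl(1-\frac1\Lambda\Bigr)I .
\]
For a word $\sigma$, let $P_\sigma$ be the ordered product of the operators $P_s$ of its letters, and put $T_\sigma:=P_\sigma\otimes P_\sigma$. We claim that
\begin{equation}\label{eq:rho}
\rho_j:=\Bigl\lVert\avg_{\sigma\in\cL_j}T_\sigma\Bigr\rVert\le\frac1{2y_j-1}.
\end{equation}
Since $0\preceq P_s\otimes P_s\preceq P_s\otimes I$, we have $\rho_0\le1-1/\Lambda\le1/(2y_0-1)$.

For the inductive step we argue as in \cite{RV05}. The walk matrix of the graph on $\cL_j$ can be written as $(1-\eta_j)J+\eta_jE$, where $J$ is the averaging matrix and $\norm{E}\le1$. In the average of $T_\sigma T_{\sigma'}$ over the edges, $J$ contributes $(\avg_\sigma T_\sigma)^2$. The contribution of $E$ is the product of $E\otimes I$ with a block row and a block column whose entries are $|\cL_j|^{-1/2}T_\sigma$. All three factors have norm at most $1$. Hence
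\[
\rho_{j+1}\le(1-\eta_j)\rho_j^2+\eta_j .
\]
For $y>1$ a direct computation shows that
\[
\frac{1-\eta}{(2y-1)^2}+\eta\le\frac1{2y^2-1}
\qquad\text{if and only if}\qquad
\eta\le\frac{y-1}{2y(2y^2-1)} .
\]
The latter holds for $y=y_j$ and $\eta=\eta_j$, since $y_j-1\ge1/(2\Lambda)$. As $y_{j+1}=y_j^2$, this proves \eqref{eq:rho}. In particular $\rho_h\le1/(2k)$.

\emph{Connectivity.} Let $(f_i)$ be an orthonormal basis of $H$ and put $\iota:=\sum_if_i\otimes f_i$. Then $\ip{\iota}{\iota}\le k$, and $\ip{\iota}{T_\sigma\iota}$ is the squared Frobenius norm $\norm{P_\sigma}_F^2$. Therefore
\[
\avg_{\sigma\in\cL}\norm{P_\sigma}_F^2\le k\rho_h\le\frac12 .
\]
Suppose that $\sigma$ does not connect $W$. The indicator function of a component, minus its mean, is a nonzero vector of $H$ that is fixed by $P_\sigma$. Hence $\norm{P_\sigma}_F\ge1$. By Markov's inequality, at most half of the words of $\cL$ fail to connect $W$.
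\end{proof}

\end{document}
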